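\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Gp}{\mathbb A}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\ud}{\mathrm d}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}

\title[Linearizing the $t$-free convolution]{The $t$-free convolution cannot be linearized beyond the sixth moment}
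\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free probability; $t$-freeness; Cumulants; Convolution; Additive maps}
\subjclass[2020]{46L54, 60E10}

\begin{document}

\begin{abstract}
Benaych-Georges and L\'evy proved that $t$-freeness, which interpolates between independence and freeness, has cumulants up to order six but none of order seven. We prove that, for $0<t<\infty$, it has none of any order $n\geq 7$. We also rule out every other kind of linearization: a map from the probability measures on $\R$ to an abelian group which turns the $t$-free convolution into addition cannot separate two compactly supported measures with the same first six moments. No regularity is assumed. On moment sequences, we determine all such maps. Finally, we show that the normalization in the definition of a cumulant is essential, since without it there are non-zero examples of every odd order.
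\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\mu$ and $\nu$ be probability measures on $\R$. Under classical convolution, the logarithms of their Fourier transforms add up near the origin. Under free convolution, their Voiculescu transforms add up near infinity \cite{BV}. Both transforms are defined, as germs, for all probability measures. Both determine a compactly supported measure, and their expansions yield its classical and free cumulants.

Benaych-Georges and L\'evy \cite{BL} have connected these two convolutions by a family $(*_t)_{t\in[0,\infty]}$. Take independent variables $a,b$ with laws $\mu,\nu$, and a free unitary Brownian motion $(u_t)$ which is free from $\{a,b\}$, as in Voiculescu's liberation process \cite{V99}. The variables $a$ and $u_tbu_t^*$ are called \emph{$t$-free}, and the law of their sum is $\mu*_t\nu$. The main result of \cite{BL} is that, for $0<t<\infty$, there are $t$-free cumulants up to order six, and none of order seven. The absence of cumulants in all orders above six is announced in the introduction of \cite{BL}, but the theorem and its proof concern order seven only. We know of no later progress on this question. This leaves room for cumulants of higher order, and for transforms which are not built from polynomials in the moments.

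We exclude both possibilities. Fix $0<t<\infty$, write $C=(C_1,\dots,C_6)$ for the six existing cumulants, and call a map $F$ with values in an abelian group \emph{additive} if
$$F(\mu*_t\nu)=F(\mu)+F(\nu).$$
We prove that there is no $t$-free cumulant of any order $n\geq7$ (Theorem \ref{th:cum}). More generally, the additive maps on distributions of self-adjoint elements, that is, on moment sequences, are exactly the maps $\chi\circ C$ with $\chi$ a group homomorphism on $\R^6$ (Theorem \ref{th:D}). An additive map on the set of all probability measures also has this form on the compactly supported ones (Theorem \ref{th:P}). So $*_t$ has no analogue of the Fourier or Voiculescu transform. Neither continuity nor measurability of $F$ is assumed.

These three results come from one identity. To first order, convolving by a centered law with a small second or third moment moves the Cauchy transform $G$ of a measure along a vector field $X_2$ or $X_3$. The commutator of these fields turns out to be
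$$\tfrac12\,e^{-3t}(1-e^{-t})^2\,\big(G'G''+2G\,G'^2\big)'.$$
An additive map does not see the order in which convolutions are performed. The identity shows that changing this order affects every moment from the seventh on. The rest of the work consists in turning this into exact identities between convolutions of positive objects.

For the classical convolution, the corresponding problem was solved by Mattner \cite{M99,M04}: on measures with all moments, the cumulant sequence is universal among continuous homomorphisms into Hausdorff groups (see \cite{dlC} for an elementary special case). We borrow his point of view, and the idea, which he takes from Ruzsa and Sz\'ekely, of representing a signed object as a quotient of positive ones. Our use of Cauchy laws is related to the complex moments of Hasebe \cite{H}. Let us also mention two settings in which cumulants of all orders do interpolate between the classical and free ones: the high temperature convolution of \cite{BCG}, which is a different operation, and the theory of \cite{G}, which uses more observables than the moments.

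Section \ref{s:prel} fixes the notation, and Section \ref{s:rules} computes the commutator. Section \ref{s:cum} deals with cumulants and moment sequences, and Section \ref{s:transf} with probability measures. In Section \ref{s:alt}, we examine the normalization which is part of the definition of a cumulant in \cite{BL}. One might expect it to be superfluous, but it is not: the antisymmetrized moment of any odd order vanishes on mixed $t$-free arguments (Theorem \ref{th:alt}). The questions which we leave open are stated at the ends of the last two sections.

\section{Preliminaries}\label{s:prel}

\subsection{$t$-freeness and $t$-free convolution}

A non-commutative probability space $(\M,\vfi)$ is a unital $*$-algebra with a tracial state. Unless otherwise stated, $t\in(0,\infty)$ is fixed and $u$ is a free unitary Brownian motion at time $t$. It has the same law as $u^*$, and $\tau(u)=e^{-t/2}$ \cite{Bi}. We put
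$$q=|\tau(u)|^2=e^{-t}\in(0,1).$$

Two subalgebras $\A,\B$ of $\M$ are \emph{$t$-free} if, for all $a_j\in\A$ and $b_j\in\B$,
$$\vfi(a_1b_1\cdots a_kb_k)=\tau(a_1ub_1u^*\cdots a_kub_ku^*),$$
where $\tau$ is the state of the free product of $\A\otimes\B$ with the algebra generated by $u$. The formula for mixed moments of free variables \cite[Theorem 14.4]{NS} gives
\begin{equation}\label{mixed}
\vfi(a_1b_1\cdots a_kb_k)=\sum_{\pi\in NC(2k)}\kappa_\pi[u,u^*,\dots,u,u^*]\prod_{V\in\pi^c}\vfi\Big(\prod_{a_j\in V}a_j\Big)\vfi\Big(\prod_{b_j\in V}b_j\Big).
\end{equation}
Here $\pi$ is a non-crossing partition of the letters $u,u^*$ of the word, and $\kappa_\pi$ is the associated product of free cumulants. The complement $\pi^c$ is the coarsest partition of the other letters such that $\pi\cup\pi^c$ is non-crossing. Products are taken in the order of the word.

Let $\PP$ be the set of Borel probability measures on $\R$, and $\PP_c$ the subset of those with compact support. For $\mu,\nu\in\PP$, let $\mu*_t\nu$ be the law of $a+ubu^*$, where $a,b$ are independent with laws $\mu,\nu$ and $u$ is free from $\{a,b\}$. As for the free convolution \cite{BV}, the sum is taken among the operators affiliated with a finite von Neumann algebra. On $\PP_c$, this is the operation of \cite{BL}. It is commutative, because $u$ and $u^*$ have the same law.

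We write $G_\mu(z)=\int(z-x)^{-1}\ud\mu(x)$ and $\HH_R=\{z:\im z>R\}$. If $\mu_n$ is the law of $a1_{[-n,n]}(a)$, then $\mu_n*_t\nu$ tends weakly to $\mu*_t\nu$, since the corresponding sums converge in measure.

\subsection{Formal distributions}

Let $\F$ be the set of linear forms $\mu$ on $\C[X]$ with $\mu(1)=1$. We put $m_n(\mu)=\mu(X^n)$ and $G_\mu(z)=\sum_{n\geq0}m_n(\mu)z^{-n-1}$, and we call $\mu$ \emph{centered} if $m_1(\mu)=0$. Let $\D\subset\F$ be the set of distributions of self-adjoint elements of non-commutative probability spaces. These are the real sequences whose Hankel matrices are positive semi-definite. We regard $\PP_c$ as a subset of $\D$.

Give $m_n$ the weight $n$. By \eqref{mixed}, $m_n(\mu*_t\nu)$ is the sum of $m_n(\mu)+m_n(\nu)$ and of a universal polynomial of weight $n$ in the lower moments. This defines $*_t$ on $\F$. The set $\D$ is stable, because tensor and free products preserve positivity.

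The image of $\PP_c$ under $(m_1,\dots,m_n)$ has non-empty interior in $\R^n$, so polynomial identities extend from $\PP_c$ to $\F$. In particular, $*_t$ is commutative on $\F$, convolution by a Dirac mass is a translation, and translating one factor translates the result.

\section{Computation rules for Cauchy transforms}\label{s:rules}

\subsection{The resolvent expansion}

A \emph{differential polynomial} is a polynomial in $G,G',G'',\dots$, where $G^{(j)}$ is given the weight $j+1$. If $L$ has weight $k+1$ and $\rho\in\F$, the coefficient of $z^{-n-1}$ in $L(G_\rho)$ is a polynomial of weight $n-k$ in the moments of $\rho$.

Let $a,b$ be as above, with $\mu\in\PP$ and $\nu\in\PP_c$. Put $r=(z-a)^{-1}$, so that $\tau(r^{j+1})=(-1)^jG_\mu^{(j)}(z)/j!$. By \eqref{mixed},
$$\tau\big(r(ubu^*r)^k\big)=N_k(\nu;G_\mu)(z),$$
where $N_k(\nu;G)$ is a universal polynomial, of weight $k+1$ in $G$ and of weight $k$ in the moments of $\nu$. Its coefficients are real, because the left-hand side is real when $r$ is replaced by a self-adjoint element. The Neumann series gives, for $\im z>\|b\|$,
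\begin{equation}\label{neumann}
G_{\mu*_t\nu}=\N_\nu G_\mu,\qquad\text{where}\quad \N_\nu G=\sum_{k\geq0}N_k(\nu;G).
\end{equation}
The same identity therefore holds for all $\mu,\nu\in\F$, between formal series in $1/z$.

\begin{lemma}\label{l:X}
If $\nu$ is centered, then $N_0=G$, $N_1=0$ and $N_k=m_k(\nu)X_k$ for $k=2,3$, with
\begin{align*}
X_2&=\tfrac12\big(q^2G'-(1-q^2)G^2\big)',\\
X_3&=-\tfrac16\big(q^3G''-6q^2(1-q)GG'+2(1-q)^2(1+2q)G^3\big)'.
\end{align*}
\end{lemma}

\begin{proof}
For $k\geq1$ we have $N_k=-\frac1k\partial_z\tau((rubu^*)^k)$. Expand this moment by \eqref{mixed}. Since $b$ is centered and $k\leq3$, a term vanishes unless all the letters $b$ lie in one block of $\pi^c$. This means that each block of $\pi$ is contained in one of the $k$ pairs $u^*,u$ which, in the cyclic order, surround a letter $r$.

If such a pair is split into singletons, it has weight $q$, and $r$ joins the block of the letters $b$. Otherwise it has weight $\kappa_2(u^*,u)=1-q$, and $r$ is a singleton. Hence
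$$\tau((rubu^*)^k)=m_k(\nu)\,\tau\big((qr+(1-q)G)^k\big).$$
It remains to substitute $\tau(r)=G$, $\tau(r^2)=-G'$ and $\tau(r^3)=G''/2$.
\end{proof}

This lemma recovers the six cumulants of \cite{BL}. Let $\mu,\nu$ be centered, with moments $m_n,m_n'$. For $n\leq6$, each monomial of $m_n(\mu*_t\nu)-m_n-m_n'$ has weight $2$ or $3$ in one of the two distributions. By Lemma \ref{l:X} and commutativity, this difference is zero for $n\leq3$, and for $n=4,5,6$ it is respectively
\begin{gather*}
(4+2q^2)m_2m_2',\qquad 5(1+q^2)(m_2m_3'+m_3m_2'),\\
(6+9q^2)(m_2m_4'+m_4m_2')+2(3+6q^2+q^3)m_3m_3'+3(1-q^2)m_2m_2'(m_2+m_2').
\end{gather*}
Writing $\bar m_n$ for central moments, we deduce that the following maps are additive on $\F$:
\begin{gather*}
C_1=m_1,\qquad C_2=\bar m_2,\qquad C_3=\bar m_3,\\
C_4=\bar m_4-(2+q^2)\bar m_2^2,\qquad C_5=\bar m_5-5(1+q^2)\bar m_2\bar m_3,\\
C_6=\bar m_6-(6+9q^2)\bar m_2\bar m_4-(3+6q^2+q^3)\bar m_3^2+(7+17q^2+6q^4)\bar m_2^3.
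\end{gather*}
The vectors $C=(C_1,\dots,C_6)$ and $(m_1,\dots,m_6)$ are related by an invertible triangular change of variables.

\subsection{Successive convolutions}

For differential polynomials $X$ and $Y$, let $DX[Y]$ be the derivative of $X(G+\eps Y(G))$ at $\eps=0$.

\begin{proposition}\label{p:Z}
The commutator $Z=DX_3[X_2]-DX_2[X_3]$ is equal to
$$Z=\tfrac12q^3(1-q)^2\big(G'G''+2GG'^2\big)'.$$
For $\rho\in\F$ and $n\geq7$, the coefficient of $z^{-n-1}$ in $Z(G_\rho)$ is the sum of $\gamma_nm_{n-5}(\rho)$ and of a polynomial in the lower moments of $\rho$, where
$$\gamma_n=\tfrac12q^3(1-q)^2\,n(n-3)(n-6)\neq0.$$
\end{proposition}

\begin{proof}
Write $X_2=\frac{q^2}2P'$ and $X_3=-\frac{q^3}6Q'$, where $P=G'-p_1G^2$, $Q=G''-3p_2GG'+p_3G^3$ and
$$p_1=\frac{1-q^2}{q^2},\qquad p_2=\frac{2(1-q)}q,\qquad p_3=\frac{2(1-q)^2(1+2q)}{q^3}.$$
Then $Z=-\frac{q^5}{12}(DQ[P']-DP[Q'])'$, and
\begin{align*}
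DQ[P']-DP[Q']&=P'''-3p_2(GP')'+3p_3G^2P'-Q''+2p_1GQ'\\
&=6(p_2-p_1)G'G''+6(p_1p_2-p_3)GG'^2.
\end{align*}
The first assertion follows, since $p_2-p_1=-(1-q)^2/q^2$ and $p_1p_2-p_3=-2(1-q)^2/q^2$.

For the second one, put $k=n-5$ and $G=z^{-1}+mz^{-k-1}$. The part of $G'G''+2GG'^2$ which is linear in $m$ is $-(k-1)(k+2)mz^{-n}$. Its derivative is $n(n-6)(n-3)mz^{-n-1}$.
\end{proof}

For centered $\nu$, homogeneity lets us write
$$N_4=C_4(\nu)X_4+m_2(\nu)^2Y_4,\qquad N_5=C_5(\nu)X_5+m_2(\nu)m_3(\nu)Y_5.$$
The differential polynomials $X_4,Y_4,X_5,Y_5$ have real coefficients. We shall not need their values.

\begin{lemma}\label{l:L}
Let $\nu_0,\dots,\nu_p\in\F$ be centered, and put $x_j=m_2(\nu_j)$ and $y_j=m_3(\nu_j)$. Then $\N_{\nu_p}\cdots\N_{\nu_0}G=G+\sum_{k\geq2}L_k(G)$, where $L_k$ is a differential polynomial of weight $k+1$ and
\begin{align*}
L_2&=\sum_jx_jX_2,\qquad L_3=\sum_jy_jX_3,\\
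L_4&=\sum_j\big(C_4(\nu_j)X_4+x_j^2Y_4\big)+\sum_{j<l}x_jx_l\,DX_2[X_2],\\
L_5&=\sum_j\big(C_5(\nu_j)X_5+x_jy_jY_5\big)+\sum_{j<l}\big(x_jy_l\,DX_3[X_2]+y_jx_l\,DX_2[X_3]\big).
\end{align*}
\end{lemma}

\begin{proof}
Substitute the expansions $\N_{\nu_j}G=G+x_jX_2+y_jX_3+\cdots$ into one another. Each correction raises the weight by at least $2$. Hence, for $k\leq5$, the only cross terms come from inserting one $X_2$ or $X_3$ into a later one.
\end{proof}

\section{The lack of cumulants of order at least seven}\label{s:cum}

For $\sigma\in\Sym_n$, let $\vfi_\sigma(x_1,\dots,x_n)$ be the product, over the cycles $(j_1\,\dots\,j_k)$ of $\sigma$, of the numbers $\vfi(x_{j_1}\cdots x_{j_k})$. The following is \cite[Definition 4.2]{BL}, with its two conditions separated.

\begin{definition}\label{d:cum}
Let $n\geq2$. A family $(c(\sigma))_{\sigma\in\Sym_n}$ of complex numbers \emph{has vanishing mixed values} if
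$$\sum_{\sigma\in\Sym_n}c(\sigma)\vfi_\sigma(x_1,\dots,x_n)=0$$
whenever $\A,\B$ are $t$-free and $x_1,\dots,x_n\in\A\cup\B$ are neither all in $\A$ nor all in $\B$. It is a \emph{$t$-free cumulant of order $n$} if, moreover, the sum of $c$ over the $n$-cycles is not zero.
\end{definition}

We prove two theorems in this section, and deduce the first from the second.

\begin{theorem}\label{th:cum}
Let $0<t<\infty$ and $n\geq7$. If $(c(\sigma))_{\sigma\in\Sym_n}$ has vanishing mixed values, then its sum over each conjugacy class is zero.

Consequently, for $t\in[0,\infty]$ and $n\geq2$, a $t$-free cumulant of order $n$ exists exactly when $n\leq6$ or $t\in\{0,\infty\}$.
\end{theorem}

\begin{theorem}\label{th:D}
Let $0<t<\infty$ and let $\Gp$ be an abelian group. A map $F:\D\to\Gp$ is additive if and only if $F=\chi\circ C$ for a group homomorphism $\chi:\R^6\to\Gp$, which is then unique.
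\end{theorem}

We begin with a standard extension argument.

\begin{lemma}\label{l:ext}
Let $F$ be additive on $\mathcal S=\D$ or on $\mathcal S=\PP_c$, and suppose that $F(\mu)$ depends only on $C(\mu)$. Then $F=\chi\circ C$ for a unique homomorphism $\chi$ on $\R^6$.
\end{lemma}

\begin{proof}
The semigroup $C(\mathcal S)$ has non-empty interior, so the group $C(\mathcal S)-C(\mathcal S)$ is $\R^6$. We must set $\chi(C(\mu)-C(\nu))=F(\mu)-F(\nu)$. This is well defined, because $C(\mu)-C(\nu)=C(\mu')-C(\nu')$ implies $C(\mu*_t\nu')=C(\mu'*_t\nu)$. It is a homomorphism because $C$ and $F$ are additive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}]
Let $F$ be additive, and let $\alpha,\beta\in\D$ satisfy $C(\alpha)=C(\beta)$. By Lemma \ref{l:ext}, it suffices to show that $F(\alpha)=F(\beta)$.

Fix centered measures $\nu,\nu'\in\PP_c$ with $m_2(\nu)m_3(\nu')-m_3(\nu)m_2(\nu')=1$. For $\rho\in\D$, put
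$$\rho^+=(\rho*_t\nu)*_t\nu',\qquad\rho^-=(\rho*_t\nu')*_t\nu.$$
Then $F(\rho^+)=F(\rho^-)$ and $C(\rho^+)=C(\rho^-)$. In Lemma \ref{l:L}, the two orders of $\nu,\nu'$ give the same $L_2,L_3,L_4$, and the two values of $L_5$ differ by $Z$. By Proposition \ref{p:Z}, for $n\geq7$,
\begin{equation}\label{pm}
m_n(\rho^+)-m_n(\rho^-)=\gamma_nm_{n-5}(\rho)+\text{a polynomial in }m_1(\rho),\dots,m_{n-6}(\rho).
\end{equation}
We shall construct $\rho_1,\rho_2\in\D$ such that
\begin{equation}\label{relD}
(\alpha*_t\rho_1^+)*_t\rho_2^-=(\beta*_t\rho_1^-)*_t\rho_2^+.
\end{equation}
Applying $F$ will then give $F(\alpha)=F(\beta)$.

Call $\lambda_1,\lambda_2,\lambda_3$ the factors on the left of \eqref{relD}, and $\lambda_1',\lambda_2',\lambda_3'$ those on the right. For any $\rho_1,\rho_2$, the distributions $\lambda_j$ and $\lambda_j'$ agree up to order six, and so do the two sides. Let $n\geq7$. By changing one variable at a time, we write the difference of the $n$-th moments of the two sides as
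$$\sum_{j=1}^3\sum_{k=7}^n\big(m_k(\lambda_j)-m_k(\lambda_j')\big)W_{j,k},$$
where $W_{j,k}$ is a real polynomial of weight $n-k\leq n-7$ in the moments of the six factors, and $W_{j,n}=1$. In view of \eqref{pm}, the equality of the $n$-th moments takes the form
$$\gamma_n\big(m_{n-5}(\rho_1)-m_{n-5}(\rho_2)\big)=w_n.$$
The real number $w_n$ is determined by $\alpha,\beta,\nu,\nu'$ and by the moments of $\rho_1,\rho_2$ of order at most $n-6$.

Start with $m_1(\rho_1)=m_1(\rho_2)=0$, and choose the moments of order $k=2,3,\dots$ in turn. Only the difference $m_k(\rho_1)-m_k(\rho_2)$ is imposed. When $k$ is even, we take both moments so large that the two Hankel matrices $(m_{j+l})_{0\leq j,l\leq k/2}$ are positive definite. This is possible because the previous ones are. The resulting sequences belong to $\D$ and satisfy \eqref{relD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cum}]
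For a self-adjoint element $a$ with distribution $\mu$, put
$$K(\mu)=\sum_{\sigma}c(\sigma)\vfi_\sigma(a,\dots,a)=\sum_{\lambda\vdash n}\Big(\sum_{\sigma\text{ of type }\lambda}c(\sigma)\Big)\prod_jm_{\lambda_j}(\mu).$$
Expanding by multilinearity, we get $K(\mu*_t\nu)=K(\mu)+K(\nu)$ for all $\mu,\nu\in\PP_c$ with positive variances. This polynomial identity extends to $\D$.

By Theorem \ref{th:D}, the polynomial $K$ depends only on the first six moments. It is therefore a polynomial in $C_1,\dots,C_6$, and a linear one since it is additive. As $K$ has weight $n\geq7$, it is zero. This is the first assertion.

The second assertion follows, the existence being given by \cite[Theorem 4.3]{BL} for $n\leq6$, and by the classical and free cumulants for $t=0$ and $t=\infty$.
\end{proof}

\begin{remark}\label{r:series}
Let $F$ be a power series in the moments which converges absolutely for $|m_j|\leq\eps^j$, and is additive on measures supported near $0$. After a dilation, comparing powers of the scale shows that each homogeneous part of $F$ is additive. By the last proof, $F$ is a linear combination of $C_1,\dots,C_6$.
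\end{remark}

\section{The lack of a linearizing transform}\label{s:transf}

\subsection{Main result}

The moment problems which occur in \eqref{relD} may be indeterminate, so that \eqref{relD} need not come from an identity between measures. The next theorem requires a different construction.

\begin{theorem}\label{th:P}
Let $0<t<\infty$, let $\Gp$ be an abelian group, and let $F:\PP\to\Gp$ be any additive map. If $\alpha,\beta\in\PP_c$ have the same first six moments, then $F(\alpha)=F(\beta)$. Hence $F=\chi\circ C$ on $\PP_c$, for a homomorphism $\chi:\R^6\to\Gp$.
\end{theorem}

A \emph{complex law} is a compactly supported complex measure $\nu$ on $\C$ with total mass $1$. Its moments $\int y^n\ud\nu(y)$ define an element of $\F$, and $G_\nu$ converges near infinity.

We shall find two complex laws $\nu_1,\nu_2$ such that, for $\nu_0=\alpha$ as well as for $\nu_0=\beta$, the equation $\N_{\nu_2}\N_{\nu_1}\N_{\nu_0}G=G$ has a solution in a half-plane. A vertical translation will turn this equation into an identity between probability measures, from which the value of $F(\nu_0)$ can be read.

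\subsection{Technical preliminaries}

The first lemma says that, for small $G$, the number $\N_\nu G(z)$ is controlled by the values of $G$ near $z-q\supp\nu$. Its proof uses the standard linearization and matrix-valued $R$-transform of \cite{V95,BMS}. We denote by $H^\infty(\Omega)$ the Banach space of bounded holomorphic functions on $\Omega$.

\begin{lemma}\label{l:Phi}
Let $\nu$ be a centered complex law, and $\Omega$ a bounded open neighborhood of $-q\supp\nu$. There is a bounded holomorphic function $\Phi_\nu$ on a ball centered at $0$ in $H^\infty(\Omega)$ with the following properties.
\begin{enumerate}
\item $\Phi_\nu(g)=\int g(-qy)\,\ud\nu(y)+O(\|g\|^2)$.
\item There are $d,\eps_0>0$ such that, if $G$ is holomorphic and bounded by $\eps_0$ on the disc of center $z$ and radius $d$, then $|N_k(\nu;G)(z)|\leq2^{-k}$ for all $k$, and $\N_\nu G(z)=\Phi_\nu(G(z+\cdot))$.
\end{enumerate}
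\end{lemma}

\begin{proof}
Put $U=\left(\begin{smallmatrix}0&u\\u^*&0\end{smallmatrix}\right)$. For $\Gamma\in M_2(\C)$, define $\Sigma=\Sigma(\Gamma)$ by
$$\Sigma_{jl}=\sum_{n\geq1}\sum\kappa_n(U_{j_1l_1},\dots,U_{j_nl_n})\,\Gamma_{l_1j_2}\cdots\Gamma_{l_{n-1}j_n},$$
where the inner sum is over all indices with $j_1=j$ and $l_n=l$. These free cumulants are bounded by $16^n$, so the series converges near $0$. We have $\Sigma(0)=\tau(U)$, with $\tau$ applied entrywise, and $\Sigma_{22}=(1-q)\Gamma_{11}+O(\|\Gamma\|^2)$. Put
$$\tilde y=\frac y{1-\Sigma_{22}y},\qquad w(y)=-\Sigma_{11}-\Sigma_{12}\Sigma_{21}\tilde y,$$
and consider the equation
\begin{equation}\label{subord}
\Gamma=\int\left[\begin{pmatrix}0&0\\0&\tilde y\end{pmatrix}+g(w(y))\begin{pmatrix}1&\Sigma_{12}\tilde y\\\Sigma_{21}\tilde y&\Sigma_{12}\Sigma_{21}\tilde y^2\end{pmatrix}\right]\ud\nu(y).
\end{equation}

For $\Gamma=0$ we have $w(y)=-qy$. Hence the right-hand side is holomorphic in $(g,\Gamma)$ near the origin of $H^\infty(\Omega)\times M_2(\C)$. It vanishes at the origin because $\nu$ is centered. Its differential in $\Gamma$ at that point is the nilpotent map $\Gamma\mapsto\diag(0,(1-q)m_2(\nu)\Gamma_{11})$. The implicit function theorem gives a holomorphic solution $\Gamma(g)$ with $\Gamma(0)=0$. We set $\Phi_\nu(g)=\Gamma(g)_{11}$, on a ball where $|\Phi_\nu|\leq1$. The first entry of \eqref{subord} gives (1).

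To prove (2), let $r,b$ be independent variables, with $\{r,b\}$ free from $u$, whose moments are $\tau(r^{j+1})=(-1)^jG^{(j)}(z)/j!$ and $\tau(b^j)=m_j(\nu)$. The computation is algebraic and does not require $\tau$ to be positive. Put $H=\diag(\eps r,b)$ and
$$\Gamma=\sum_{k\geq0}\tau\big(H(UH)^k\big).$$
This is a formal series in $\eps$ without constant term, and $\Gamma_{11}=\sum_k\eps^{k+1}N_k(\nu;G)(z)$.

Expand its entries over the non-crossing partitions $\pi$ of the letters $U$, as in \eqref{mixed}. The letters $H$ which are not enclosed by a block of $\pi$ form one block of $\pi^c$. Between two consecutive such letters lies one outer block of $\pi$. Each gap of that block contains an arbitrary word $H(UH)^j$, with an arbitrary non-crossing partition. Summing over the gaps and then over the outer blocks, we obtain
$$\Gamma=\sum_{k\geq0}\tau\big(H(\Sigma H)^k\big),\qquad\Sigma=\Sigma(\Gamma).$$
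The entries of $H$ commute, so $\sum_kH(\Sigma H)^k=(H^{-1}-\Sigma)^{-1}$ is computed by inverting a $2\times2$ matrix. Since $\tau(((\eps r)^{-1}+w)^{-1})=\eps G(z+\eps w)$, the result is \eqref{subord} with $g=g_\eps=\eps G(z+\eps\,\cdot)$.

By nilpotence, that equation has only one formal solution without constant term. So $\sum_k\eps^{k+1}N_k(\nu;G)(z)$ is the Taylor series of $\Phi_\nu(g_\eps)$. If $d$ is large and $\eps_0$ is small, this function is holomorphic and bounded by $1$ for $|\eps|<2$. Cauchy's estimates and the choice $\eps=1$ give (2).
\end{proof}

Suppose that $G$ is holomorphic on some $\HH_R$ and that $G(z)=1/z+O(z^{-2})$ there. Then $1/G(z)-z$ is bounded on a half-plane. For large $s$, the function $G(\cdot+is)$ therefore maps $\HH_0$ into the lower half-plane. By Nevanlinna's theorem, it is the Cauchy transform of a probability measure.

For $G=G_\nu$ with $\nu$ a complex law, we denote this measure by $\nu^{(s)}\in\PP$. For example, $\delta_0^{(s)}$ is the Cauchy law of scale $s$.

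\begin{lemma}\label{l:smooth}
Let $\nu$ be a centered complex law, and let $s$ be large. For every $\mu\in\PP$, we have $G_{\mu*_t\nu^{(s)}}(z)=\N_\nu G_\mu(z+is)$ as soon as $\im z$ is large enough.
\end{lemma}

\begin{proof}
We have $|G_\mu(z)|\leq1/\im z$. By Lemma \ref{l:Phi}, there is $R>0$ such that the series $\N_\nu G_\mu$ converges on $\HH_R$, uniformly in $z$ and in $\mu$. Its sum is holomorphic in $z$ and weakly continuous in $\mu$. By truncation and translation, it suffices to prove the identity on $\HH_R$ for a centered $\mu\in\PP_c$.

In that case, commutativity and \eqref{neumann} give, for large $\im z$,
$$G_{\mu*_t\nu^{(s)}}(z)=\N_\mu G_{\nu^{(s)}}(z)=\N_\mu G_\nu(z+is).$$
By Lemma \ref{l:Phi}, the series $\N_\mu G_\nu$ and $\N_\nu G_\mu$ converge uniformly near infinity. Their Laurent expansions are $G_{\nu*_t\mu}$ and $G_{\mu*_t\nu}$, which are equal. We conclude by analytic continuation.
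\end{proof}

\subsection{The two auxiliary laws}

Let $\alpha,\beta$ be as in Theorem \ref{th:P}. After convolving both by a Dirac mass, we may assume that they are centered. We may also assume that their variance is positive, since otherwise they are equal.

\begin{lemma}\label{l:aux}
There are centered complex laws $\nu_1,\nu_2$, carried by $\{-i,-2i,\dots,-8i\}$, such that the following holds for each $\nu_0\in\{\alpha,\beta\}$.
\begin{enumerate}
\item[(a)] In Lemma \ref{l:L}, applied to $\nu_0,\nu_1,\nu_2$, we have $L_2=L_3=L_4=0$.
\item[(b)] There is $\rho\in\F$ such that $((\rho*_t\nu_0)*_t\nu_1)*_t\nu_2=\rho$.
\item[(c)] Put $\Theta(\xi)=\prod_{j=0}^2\int e^{-iq\xi y}\ud\nu_j(y)$. Then $1-\Theta$ has a zero of order exactly five at $0$, and no zero in $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Vandermonde's formula, the moments of order $0$ to $6$ of a complex measure on these points can be prescribed freely. With $\omega=e^{2i\pi/3}$ and the notation of Lemma \ref{l:L}, we impose
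$$x_1=\omega x_0,\quad x_2=\omega^2x_0,\quad y_2=\omega^2(y_0+1),\quad y_1=-y_0-y_2,$$
together with $C_k(\nu_1)=0$ and $C_k(\nu_2)=-C_k(\nu_0)$ for $k=4,5,6$. These conditions are the same for $\alpha$ and $\beta$. They give $\sum_jC(\nu_j)=0$ and
$$\sum_jx_j^2=\sum_{j<l}x_jx_l=0,\qquad\sum_jx_jy_j=(\omega-1)x_0,\qquad\sum_{j<l}x_jy_l=x_0.$$
This proves (a).

Expanding $(\sum x_j)(\sum y_j)=0$, we also get $\sum_{j<l}y_jx_l=-\omega x_0$. Therefore
$$L_5=x_0\big(Z+(\omega-1)(Y_5-DX_2[X_3])\big).$$
The equation in (b) holds up to order six for every $\rho$, because $\sum_jC(\nu_j)=0$. At order $n\geq7$, it reads
$$x_0\big(\gamma_n+(\omega-1)e_n\big)m_{n-5}(\rho)=\text{a polynomial in }m_1(\rho),\dots,m_{n-6}(\rho),$$
with $e_n$ real. The coefficient on the left is not zero, since $\gamma_n$ is a non-zero real number and $\omega-1$ is not real. Starting from $m_1(\rho)=0$, we obtain (b) by induction.

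The Taylor coefficient of order $k$ of $\log\Theta$ is $(-iq)^k/k!$ times the sum of the $k$-th classical cumulants of the $\nu_j$. For $k=1,\dots,5$, the classical cumulants of $\nu_j$ are
$$0,\quad x_j,\quad y_j,\quad C_4(\nu_j)-(1-q^2)x_j^2,\quad C_5(\nu_j)-5(1-q^2)x_jy_j.$$
The first four sums vanish and the fifth does not. So $1-\Theta$ has a zero of order five at $0$.

Finally, we may add to $\nu_2$ the measure $\lambda\sum_{l=0}^7(-1)^l\binom7l\delta_{-i(l+1)}$, with $\lambda\in\C$, without changing its moments of order at most six. This adds $\lambda e^{-q\xi}(1-e^{-q\xi})^7$ to the last factor of $\Theta(\xi)$. Let $\xi>0$. If the product of the first two factors vanishes at $\xi$, then $\Theta(\xi)=0$. Otherwise, $\Theta(\xi)=1$ for exactly one value of $\lambda$, which is a smooth function of $\xi$. These values form a set of planar measure zero. We choose $\lambda$ outside the two such sets attached to $\alpha$ and $\beta$.
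\end{proof}

\subsection{From a formal solution to an analytic one}

\begin{proposition}\label{p:fix}
Let $\nu_0,\nu_1,\nu_2$ be as in Lemma \ref{l:aux}. There is a holomorphic function $G(z)=1/z+O(z^{-2})$ on some $\HH_R$ such that $\N_{\nu_2}\N_{\nu_1}\N_{\nu_0}G(z)=G(z)$ for large $\im z$.
\end{proposition}

\begin{proof}
We truncate the formal solution at a high order $\ell$, and correct it by a contraction argument.

\emph{Step 1: the equation.} Let $\Omega_0$ be the open $q/3$-neighborhood of a real segment containing $-q\supp\nu_0$, and let $\Omega_1=\Omega_2$ be that of the segment $[iq,8iq]$. The set $\Omega=\Omega_0+\Omega_1+\Omega_2$ is open, bounded, convex and contained in $\HH_q$. For small $g\in H^\infty(\Omega)$, define
$$g_1(w)=\Phi_{\nu_0}(g(w+\cdot))\ \text{ on }\Omega_1+\Omega_2,\qquad g_2(w)=\Phi_{\nu_1}(g_1(w+\cdot))\ \text{ on }\Omega_2,$$
and $\Phi(g)=\Phi_{\nu_2}(g_2)$. The function $\Phi$ is bounded and holomorphic near $0$. By Lemma \ref{l:Phi},
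\begin{equation}\label{PhiN}
\Phi(G(z+\cdot))=\N_{\nu_2}\N_{\nu_1}\N_{\nu_0}G(z)
\end{equation}
whenever $G$ is small enough on a large enough disc around $z$. It therefore suffices to solve $\Phi(G(z+\cdot))=G(z)$. Write
$$\Phi(g)=\int g\,\ud\theta+\Psi(g),\qquad\Psi(g)=\sum_{p\geq2}\Phi_p(g,\dots,g),$$
where the $\Phi_p$ are symmetric $p$-linear forms whose norms grow at most geometrically. The measure $\theta$ is the ordinary convolution of the images of the $\nu_j$ under $y\mapsto-qy$. It is carried by $\Omega$, and $\int e^{i\xi w}\ud\theta(w)=\Theta(\xi)$.

\emph{Step 2: the non-linear part.} If $g$ is a polynomial, \eqref{PhiN} and property (a) give
$$\Phi(\eps g(\eps\,\cdot))=\eps g(0)+\sum_{k\geq5}\eps^{k+1}L_k(g)(0)$$
for small $\eps$. Identifying the monomials in the coefficients of $g$, we find that $\Phi_p(f_1,\dots,f_p)=0$ whenever $p\geq2$ and the $f_l$ are polynomials with $\sum_l(\deg f_l+1)\leq5$.

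For $0<\eps\leq1$, put $|g|_\eps=\max_{0\leq j\leq4}\eps^{-j-1}\sup_\Omega|g^{(j)}|$. Taylor's formula at a fixed point of $\Omega$ splits $g$ into five terms, indexed by $j=0,\dots,4$. The term $j$ is bounded on $\Omega$ by a constant times $\eps^{j+1}|g|_\eps$, and for $j\leq3$ it is a polynomial of degree at most $j$.

Split each argument of $\Phi_p$ in this way. If $\sum_l(j_l+1)\leq5$, then all the $j_l$ are at most $3$ because $p\geq2$, and the corresponding term vanishes. Hence, for some constant $B$,
$$|\Phi_p(f_1,\dots,f_p)|\leq B^p\eps^{\max(6,p)}|f_1|_\eps\cdots|f_p|_\eps.$$
Summing over $p$, we find constants $M,\eps_1>0$, depending only on $\Phi$, such that
\begin{equation}\label{lip}
|\Psi(g)-\Psi(\tilde g)|\leq M\eps^6|g-\tilde g|_\eps\qquad\text{if }\eps\leq\eps_1\text{ and }|g|_\eps,|\tilde g|_\eps\leq25.
\end{equation}

\emph{Step 3: the linear part.} Let $\ell\geq1$ be an integer. From now on, $R$ is taken large in terms of $\ell$. Let $\mathcal H$ be the Banach space of holomorphic functions $h$ on $\HH_R$ such that $h,\dots,h^{(4)}$ tend to zero along vertical half-lines and
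$$\|h\|=\sup_{\HH_R}|z|^{\ell+6}|h^{(5)}(z)|<\infty.$$
Integrating vertically, and using $|z+iy|^2\geq|z|^2+y^2$, we get for $0\leq j\leq4$
\begin{equation}\label{primit}
|h^{(j)}(z)|\leq\eta_\ell\|h\|\,|z|^{-\ell-1-j},\qquad\text{where}\quad\eta_\ell=\int_0^\infty\frac{\ud y}{(1+y^2)^{(\ell+2)/2}}\leq1.
\end{equation}
Note that $\eta_\ell$ tends to $0$ as $\ell$ tends to infinity.

The function $\Theta$ and its derivatives decay exponentially at $+\infty$. By property (c), the function $e^{-q\xi}(i\xi)^5/(1-\Theta(\xi))$ is smooth on $[0,\infty)$ and decays rapidly with all its derivatives. So there is a Schwartz function $\psi$, independent of $\ell$ and $R$, such that
$$\int_\R e^{i\xi x}\psi(x)\,\ud x=\frac{e^{-q\xi}(i\xi)^5}{1-\Theta(\xi)}\qquad(\xi>0).$$
Let $f$ be holomorphic on $\HH_{R-q}$, with $[f]=\sup_{\HH_{R-q}}|z|^{\ell+6}|f(z)|$ finite. Define $Tf\in\mathcal H$ by
$$(Tf)^{(5)}(z)=\int_\R f(z-iq+x)\psi(x)\,\ud x.$$
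For $z\in\HH_R$, we have $|z|\leq|z-iq+x|\big(1+\frac{|x|+q}{R-q}\big)$. By dominated convergence, it follows that for large $R$
\begin{equation}\label{T}
\|Tf\|\leq2\|\psi\|_1[f].
\end{equation}

By the Paley--Wiener theorem, $f(z)=\int_0^\infty e^{iz\xi}\hat f(\xi)\,\ud\xi$ on $\HH_{R-q}$, with absolute convergence. Passing from $f$ to $(Tf)^{(5)}$ multiplies $\hat f$ by $(i\xi)^5/(1-\Theta)$. Thus the two sides of
\begin{equation}\label{inv}
Tf(z)-\int Tf(z+w)\,\ud\theta(w)=f(z)\qquad(z\in\HH_R)
\end{equation}
have the same fifth derivative. Both tend to zero at infinity, so they are equal.

\emph{Step 4: the fixed point.} Let $\rho$ be given by property (b), and put
$$G_\ell(z)=\sum_{n=0}^\ell m_n(\rho)z^{-n-1},\qquad E(z)=\Phi(G_\ell(z+\cdot))-G_\ell(z).$$
The function $E$ is holomorphic near infinity, with Laurent series $\sum_{k\geq5}L_k(G_\ell)$. Its coefficient of $z^{-n-1}$ involves only moments of order at most $n-5$. By (b), it vanishes for $n\leq\ell+5$. Hence $E(z)=O(z^{-\ell-7})$, and $[E]$ tends to $0$ as $R$ tends to infinity.

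Let $h$ be in the closed unit ball of $\mathcal H$, and let $z\in\HH_{R-q}$. Then $z+\Omega\subset\HH_R$; this gain is the reason for placing $\nu_1,\nu_2$ in the lower half-plane. Put $\eps=1/|z|$. For large $R$, \eqref{primit} gives
$$|h(z+\cdot)|_\eps\leq2\eta_\ell\|h\|\,|z|^{-\ell},\qquad|(G_\ell+h)(z+\cdot)|_\eps\leq25,$$
the second quantity being uniformly close to $4!$. We can therefore define, on $\HH_{R-q}$,
$$f_h(z)=E(z)+\Psi\big((G_\ell+h)(z+\cdot)\big)-\Psi\big(G_\ell(z+\cdot)\big).$$
By \eqref{lip} and \eqref{T},
$$\|Tf_h-Tf_{\tilde h}\|\leq4M\|\psi\|_1\eta_\ell\|h-\tilde h\|,\qquad\|Tf_0\|\leq2\|\psi\|_1[E].$$
First choose $\ell$ so that $4M\|\psi\|_1\eta_\ell\leq\frac12$. Then choose $R$ so that the above estimates hold and $\|Tf_0\|\leq\frac12$. The map $h\mapsto Tf_h$ is a contraction of the unit ball. By \eqref{inv}, its fixed point satisfies $h(z)-\int h(z+w)\,\ud\theta(w)=f_h(z)$. This is the equation $\Phi(G(z+\cdot))=G(z)$ for $G=G_\ell+h$.
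\end{proof}

\begin{proof}[Proof of Theorem \ref{th:P}]
Take $\nu_1,\nu_2$ from Lemma \ref{l:aux}. For each $\nu_0\in\{\alpha,\beta\}$, take $G$ from Proposition \ref{p:fix}. Choose $s$ large enough for both cases, and let $\mu\in\PP$ have Cauchy transform $G(\cdot+is)$. Then
$$\big((\mu*_t\nu_0)*_t\nu_1^{(s)}\big)*_t\nu_2^{(s)}=\mu*_t\delta_0^{(2s)}.$$
Indeed, by \eqref{neumann} and Lemma \ref{l:smooth}, both measures have Cauchy transform $G(z+3is)$ for large $\im z$. Applying $F$ and cancelling $F(\mu)$, we get
$$F(\nu_0)=F\big(\delta_0^{(2s)}\big)-F\big(\nu_1^{(s)}\big)-F\big(\nu_2^{(s)}\big).$$
The right-hand side is the same for $\nu_0=\alpha$ and $\nu_0=\beta$. The last assertion of the theorem follows from Lemma \ref{l:ext}.
\end{proof}

\begin{remark}
Theorems \ref{th:D} and \ref{th:P}, and the first assertion of Theorem \ref{th:cum}, remain true when $u$ is any unitary with $0<|\tau(u)|<1$. The only other property that we used is the symmetry of its law, to show that the convolution is commutative. This holds in general. For bounded $a,b$, the linear anti-automorphism which fixes $a,b,u,u^*$ preserves $\tau$, because both free factors are commutative. It sends $a+ubu^*$ to $u^*(b+uau^*)u$. The unbounded case follows by truncation.
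\end{remark}

\begin{remark}
Our proof evaluates $F$ on measures with unbounded support. For maps defined only on $\PP_c$, we have not proved the conclusion beyond the power series of Remark \ref{r:series}. We also do not know which homomorphisms $\chi$, if any besides zero, occur in Theorem \ref{th:P}. In Theorem \ref{th:D}, all of them do.
\end{remark}

\section{The role of the normalization}\label{s:alt}

By Theorem \ref{th:cum}, a form of order $n\geq7$ with vanishing mixed values is zero when all its arguments are equal. We now show that it need not be identically zero. Put
$$\Alt_n(x_1,\dots,x_n)=\sum_{\sigma\in\Sym_n}\sgn(\sigma)\,\vfi(x_{\sigma(1)}\cdots x_{\sigma(n)}).$$
This is a linear combination of the forms $\vfi_\sigma$ indexed by $n$-cycles. For $n\geq2$, its coefficients add up to zero, so it is not a cumulant in the sense of Definition \ref{d:cum}.

\begin{theorem}\label{th:alt}
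For every $t\in[0,\infty]$ and every odd $n\geq3$, the form $\Alt_n$ has vanishing mixed values and is not identically zero.
\end{theorem}

The proof is an algebraic version of two classical facts on unitary groups: the forms $\operatorname{Tr}(g^{-1}\ud g)^n$ define primitive cohomology classes, and an exact bi-invariant form is zero (see \cite{CE} for the latter). It does not rely on them.

\begin{proof}
On the matrix units $E_{12},E_{23},\dots,E_{n1}$ of $M_n(\C)$, only the $n$ rotations contribute. They are even permutations, so $\Alt_n$ takes the value $1$ for the normalized trace.

Let now $\A,\B$ be $t$-free, and let $I$ be a non-empty proper subset of $\{1,\dots,n\}$. Suppose that $x_j\in\A$ for $j\in I$, and $x_j\in\B$ otherwise. Let $\Lambda$ be the exterior algebra on generators $\xi_1,\dots,\xi_n$. Extend $\vfi$ to $\Lambda\otimes\M$ by $\Lambda$-linearity, and put
$$A=\sum_{j\in I}\xi_jx_j,\qquad B=\sum_{j\notin I}\xi_jx_j.$$
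Then $A^n=B^n=0$ and $\vfi((A+B)^n)=\Alt_n(x_1,\dots,x_n)\,\xi_1\cdots\xi_n$.

For a sequence $p=(p_1,\dots,p_{2k})$ of positive integers, with sum $|p|$, put
$$W(p)=\vfi(A^{p_1}B^{p_2}\cdots A^{p_{2k-1}}B^{p_{2k}}).$$
Since $n$ is odd, rotating a word of length $n$ in $A,B$ does not change its expectation. Grouping the words by their number of cyclic runs, we get
$$\vfi((A+B)^n)=\sum_{k\geq1}\frac nkS_k,\qquad S_k=\sum_{|p|=n}W(p_1,\dots,p_{2k}).$$
We prove that each $S_k$ is zero.

By \eqref{mixed}, the Leibniz rule and traciality, we have for all $x,a_j\in\A$ and $b_j\in\B$
$$\sum_{j=1}^k\vfi(a_1b_1\cdots[x,a_j]b_j\cdots a_kb_k)=0.$$
Apply this to the word defining $W(p)$, with $x=x_l$. Multiply on the left by $\xi_l$, and sum over $l\in I$. The element $\sum_{l\in I}\xi_l[x_l,A^m]$ is $2A^{m+1}$ for odd $m$, and $0$ for even $m$. Writing $p+1_j$ for the sequence $p$ with its $j$-th term increased by one, we obtain
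$$\sum_{j\text{ odd},\ p_j\text{ odd}}(-1)^{p_1+\dots+p_{j-1}}W(p+1_j)=0.$$
The same argument in $\B$ gives the same identity with $j$ even. The difference of the two is
\begin{equation}\label{boundary}
\sum_{j:\ p_j\text{ odd}}(-1)^{\#\{l<j\,:\,p_l\text{ even}\}}\,W(p+1_j)=0.
\end{equation}

Sum \eqref{boundary} over all $p$ with $|p|=n-1$ and $p_1$ odd. Let us find the coefficient of $W(p')$, where $|p'|=n$. If $p_1'$ is even, only $j=1$ contributes, and the coefficient is $1$. If $p_1'$ is odd, each even term of $p'$ contributes, with alternating signs starting from $+$. The number of these terms is odd, because $p'$ has even length and odd sum. So the coefficient is $1$ again, and $S_k=0$.
\end{proof}

We have not classified all the families with vanishing mixed values. In particular, we do not know whether the multiples of $\Alt_n$ are the only ones for large $n$.

\begin{thebibliography}{99}

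\bibitem{BMS} S. T. Belinschi, T. Mai and R. Speicher, \emph{Analytic subordination theory of operator-valued free additive convolution and the solution of a general random matrix problem}, J. Reine Angew. Math. 732 (2017), 21--53.

\bibitem{BCG} F. Benaych-Georges, C. Cuenca and V. Gorin, \emph{Matrix addition and the Dunkl transform at high temperature}, Comm. Math. Phys. 394 (2022), 735--795.

\bibitem{BL} F. Benaych-Georges and T. L\'evy, \emph{A continuous semigroup of notions of independence between the classical and the free one}, Ann. Probab. 39 (2011), 904--938. Statements are numbered as in arXiv:0811.2335.

\bibitem{BV} H. Bercovici and D. Voiculescu, \emph{Free convolution of measures with unbounded support}, Indiana Univ. Math. J. 42 (1993), 733--773.

\bibitem{Bi} P. Biane, \emph{Free Brownian motion, free stochastic calculus and random matrices}, Fields Inst. Commun. 12 (1997), 1--19.

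\bibitem{CE} C. Chevalley and S. Eilenberg, \emph{Cohomology theory of Lie groups and Lie algebras}, Trans. Amer. Math. Soc. 63 (1948), 85--124.

\bibitem{dlC} S. de la Cerda, \emph{A characterization of the cumulants as continuous moment-based statistics}, arXiv:2606.29615.

\bibitem{G} F. Gabriel, \emph{Combinatorial theory of permutation-invariant random matrices II: cumulants, freeness and L\'evy processes}, arXiv:1507.02465.

\bibitem{H} T. Hasebe, \emph{Analytic continuations of Fourier and Stieltjes transforms and generalized moments of probability measures}, arXiv:1009.1510.

\bibitem{M99} L. Mattner, \emph{What are cumulants?}, Doc. Math. 4 (1999), 601--622.

\bibitem{M04} L. Mattner, \emph{Cumulants are universal homomorphisms into Hausdorff groups}, Probab. Theory Related Fields 130 (2004), 151--166.

\bibitem{NS} A. Nica and R. Speicher, \emph{Lectures on the combinatorics of free probability}, London Math. Soc. Lecture Note Ser. 335, Cambridge University Press, 2006.

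\bibitem{V95} D. Voiculescu, \emph{Operations on certain non-commutative operator-valued random variables}, Ast\'erisque 232 (1995), 243--275.

\bibitem{V99} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory VI: liberation and mutual free information}, Adv. Math. 146 (1999), 101--166.

\end{thebibliography}

\end{document}
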